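\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ben}{\begin{eqnarray}}
\newcommand{\een}{\end{eqnarray}}
\newcommand{\refb}[1]{(\ref{#1})}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\av}{\alpha^\vee}
\newcommand{\LL}{{\cal L}}
\newcommand{\KK}{{\cal K}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\MM}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}

\begin{document}

\baselineskip 24pt

\begin{center}
{\Large \bf Quantum Coulomb Branch of the Lorentzian
Three Algebra Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

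\vspace*{6.0ex}

\baselineskip=18pt

\centerline{\bf Abstract} \bigskip

We determine the exact four derivative effective action on the Coulomb
branch of the Lorentzian three algebra theory, for any simple, simply
connected gauge group and with the field $X_+$ allowed to fluctuate.
It is a sum over an affine root system, each root contributing a copy
of the interaction between two M2-branes. The one loop part follows
from a hidden $SL(2,\RRR)$ symmetry of the massive modes, and the rest
from supersymmetry and the known instanton sum of $SU(2)$ Yang-Mills
theory. We use the result to carry out a consistency test proposed by
Cecotti and Sen, and find that the theory fails it. Every set of
massless modes that has no negative norm states and is closed under
scattering has $X_+$ frozen, and no choice of coordinates turns $X_+$
into a decoupled center of mass.

\vfill \eject

The three algebra construction of Bagger, Lambert and
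Gustavsson\cite{0711.0955,0709.1260} gives Lagrangians with manifest
$\NN=8$ superconformal symmetry in $(2+1)$ dimensions. If the metric on
the three algebra is allowed to be Lorentzian there is one such
Lagrangian for every compact gauge
group\cite{0805.1012,0805.1087,0805.1202}, and the $SU(N)$ model was
put forward as a description of $N$ M2-branes. A unitary description of
the branes was found soon afterwards\cite{0806.1218}. It was also
understood that gauging a shift symmetry removes the ghosts of the
Lorentzian model, at the price of reducing it to supersymmetric
Yang-Mills theory\cite{0806.0054,0806.0738,0806.1639}. These
developments do not tell us whether the ungauged model has some other
ghost free sector, large enough to contain the center of mass of the
branes.

Let $G$ be a compact, simple, simply connected group of rank $r$, and
let $\la\, ,\ra$ be a positive invariant inner product on its Lie
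algebra. For $SU(N)$ we take this to be the trace on hermitian matrices.
The theory contains Lie algebra valued fields $X^I$, $A_\mu$, $B_\mu$
and singlets $X^I_\pm$, with $1\le I\le 8$. Its bosonic Lagrangian is
\ben \label{elag}
\LL &=& -\frac12 \la D_\mu X^I, D^\mu X^I\ra
+ \p_\mu X_+^I\left(\p^\mu X_-^I - \la B^\mu, X^I\ra\right)
\nonumber \\
&& + \frac12\, \epsilon^{\mu\nu\rho}\la B_\mu, F_{\nu\rho}\ra
- \frac1{12}\la X^{IJK}, X^{IJK}\ra\, ,
\een
where $F$ is the field strength of $A$ and
\be
D_\mu X^I = \p_\mu X^I + [A_\mu, X^I] - B_\mu X_+^I\, , \qquad
X^{IJK} = X_+^I[X^J,X^K] + \hbox{cyclic}\, .
\ee
Dots and norms of scalar fields will refer to the $SO(8)$ index.

The classical Coulomb branch was worked out by Cecotti and
Sen\cite{0806.1990} for $SU(2)$, with an outline of the extension to
$SU(N)$. Their steps apply to any $G$. Restrict $X^I$, $A_\mu$, $B_\mu$
to their components $\wt X^I$, $a_\mu$, $b_\mu$ in the Cartan
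subalgebra. Dualizing $a_\mu$ sets $b_\mu=\p_\mu\sigma$. Since magnetic
fluxes lie in $2\pi$ times the coroot lattice $\Lambda$, the field
$\sigma$ is periodic under the dual lattice $\Lambda^*$. In terms of the
gauge invariant fields
\be \label{edef}
Y_+ = X_+\, , \qquad Y = \wt X - \sigma X_+\, , \qquad
Y_- = X_- - \la\sigma,\wt X\ra + \frac12\la\sigma,\sigma\ra X_+\, ,
\ee
the Lagrangian is free:
\be \label{efree}
\LL_2 = -\frac12\la\p_\mu Y^I,\p^\mu Y^I\ra
+ \p_\mu Y_+^I\p^\mu Y_-^I
\equiv -\frac12\, (\p_\mu\YY,\p^\mu\YY)\, .
\ee
Here $\YY=(Y_+,Y,Y_-)$ takes values in $V\otimes\RRR^8$, with
$V=\RRR^{r+1,1}$. Points are identified under the Weyl group and under
\be \label{eident}
Y\to Y+\lambda Y_+\, , \qquad
Y_-\to Y_- + \la\lambda,Y\ra + \frac12\la\lambda,\lambda\ra Y_+\, ,
\qquad \lambda\in\Lambda^*\, .
\ee
The main observation of \cite{0806.1990} was that for $SU(2)$ the slice
\be \label{eslice}
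Y_-^I + a_0\, Y_+^I = \hbox{constant}\, , \qquad a_0>0\, ,
\ee
is the moduli space $\RRR^8\times(\RRR^8/\ZZZ_2)$ of two M2-branes, with
$Y_+$ as the center of mass. The authors then proposed a sharper test:
integrate out the massive modes, and ask whether the ghosts and the
center of mass still decouple in the presence of the resulting higher
derivative terms.

In this note we carry out this test. We shall show that for $Y_+\ne0$
the exact four derivative Lagrangian of the scalars, up to total
derivatives and field redefinitions, is
\be \label{emain}
\LL_4 = \frac1{8\pi^2}\sum_{\alpha>0}\la\av,\av\ra
\sum_{n\in\ZZZ}\frac{\KK[y_{\alpha,n}]}{|y_{\alpha,n}|^6}\, , \qquad
y^I_{\alpha,n} = \la\av,Y^I\ra + n\, Y_+^I\, ,
\ee
where $\alpha$ runs over the positive roots, $\av$ is the corresponding
coroot, and
\be \label{ek}
\KK[y] = 2\, (\p_\mu y\cdot\p_\nu y)(\p^\mu y\cdot\p^\nu y)
- (\p_\mu y\cdot\p^\mu y)^2\, .
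\ee
The linear functions $\pm y_{\alpha,n}$ are the real roots of an affine
root system, and are permuted by \refb{eident}. From \refb{emain} we
shall deduce that a ghost free set of massless modes can be closed under
scattering only if it contains no fluctuation of $Y_+$, and that no
scalar on the slice \refb{eslice} decouples.

The closest earlier result is due to Verlinde\cite{0807.2121}, who
rewrote the instanton sum of $SU(2)$ Yang-Mills theory\cite{9808119} in
the variables of the Lorentzian model. This gives, in schematic form,
the $SU(2)$ case of \refb{emain} with $\p_\mu Y_+$ set to zero. The test
depends on the terms containing $\p_\mu Y_+$, since these describe the
scattering of the ghosts and of the candidate center of mass. As far as
we know they have not been determined before.\footnote{Ref.\cite{0812.1866}
computed the one loop action of the unitary $SO(4)$ theory for special
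velocities, and will provide a check on our result. For $SU(N)$
Yang-Mills theory, the pairwise form of the leading instanton
contribution was found in \cite{9710098}, and non-renormalization
theorems were studied in \cite{9903049}. Backgrounds with varying $X_+$
were considered in \cite{0805.1895}, and the reading of $X_+$ as a
center of mass coordinate was developed in \cite{0805.3930}.}

We assume throughout that the theory is quantized around $Y_+\ne0$ in a
way that preserves $\NN=8$ supersymmetry and $SO(8)$, as it must be if it
is to describe M2-branes. The published results that we use are stated
where they are needed. We first find the constraints of supersymmetry,
then compute the one loop term, and then include the instantons.

Let us begin with some general properties of the quantum theory. Since
$X_-$ enters \refb{elag} only through $\p_\mu X_+\cdot\p^\mu X_-$, the
field $X_+$ does not run in loops and the quantum corrections do not
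involve $Y_-$. For constant $X_+$ one can gauge away $X_+\cdot X$ and
integrate out $B_\mu$, obtaining $\NN=8$ Yang-Mills theory with coupling
$v=|Y_+|$\cite{0805.1202,0806.1639}. If $Y_\perp$ denotes the seven
components of $Y$ orthogonal to $Y_+$, the multiplet associated with a
root $\alpha$ has mass $v|\alpha(Y_\perp)|$. The theory is therefore
weakly coupled in the region
\be \label{eomega}
\Omega: \qquad |\alpha(Y_\perp)| > R\, v \quad \hbox{for all $\alpha$}\, ,
\ee
with $R$ a large constant. At fixed $Y_+$ this region is connected,
since any path avoiding the codimension seven subspaces
$\alpha(Y_\perp)=0$ can be scaled into it. Finally, sixteen supercharges
force the moduli space to remain flat\cite{9705117}, so the two
derivative action keeps the form \refb{efree}.\footnote{A constant
multiple of $(\p Y_+)^2$, if generated, is removed by shifting $Y_-$ by
a multiple of $Y_+$. This has no effect on what follows.}

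Now expand around a generic vacuum, $\YY=\YY_0+\varphi$. The leading
correction to \refb{efree} is a supersymmetric deformation of the theory
of $r+2$ free multiplets, defined modulo total derivatives and the free
equations of motion. Neither these equations nor the supersymmetry
transformations involve the metric on $V$. We may thus use the
classification of deformations of unitary $\NN=8$ superconformal
theories\cite{1602.01217}. According to it, a Lorentz invariant
supersymmetric deformation is obtained by acting with supercharges $Q$
on a primary $\OO$, and is of one of three kinds:
\begin{enumerate}
\item a mass term $Q^2\OO$ in a ${\bf 35}$ of $SO(8)$, with $\OO$ of
dimension one;
\item a term $Q^8\OO$, where $\OO$ is a half BPS primary in a symmetric
traceless representation of rank $d+4$, $d\ge0$, each such multiplet
giving one irreducible representation of deformations, of rank $d$;
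\item a term with ten or more supercharges.
\end{enumerate}
The first kind is quadratic in the fields with constant coefficients,
and is excluded by $SO(8)$ invariance. As each $Q$ counts as half a
derivative, the third kind has more than four derivatives. This leaves
the second.

In the free theory the half BPS primaries of rank $d+4$ are spanned by
$\big(z\cdot\ell(\varphi)\big)^{d+4}$, where $z$ is a complex null vector
of $SO(8)$ and $\ell$ is a linear function on $V$. Each of these
involves only the multiplet of $y=\ell(\varphi)$, and for a single
multiplet the deformation is known. A
supermembrane\cite{BST} placed parallel to the membrane solution of
eleven dimensional supergravity\cite{DS} with harmonic function $h(y)$
preserves sixteen supercharges. In static gauge its bosonic Lagrangian is
\be \label{eprobe}
h^{-1}\left(1-\sqrt{-\det(\eta_{\mu\nu}+h\, \p_\mu y\cdot\p_\nu y)}
\right) = -\frac12\, \p_\mu y\cdot\p^\mu y + \frac{h}{8}\, \KK[y]
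+\cdots\, .
\ee
Hence the scalar part of $Q^8\OO$ is $h(y)\KK[y]$, with $h$ a harmonic
polynomial of degree $d$. The Taylor expansion of $\LL_4$ around any
vacuum is therefore a linear combination of the terms
$h(\ell(\varphi))\KK[\ell(\varphi)]$. It follows that
\ben \label{ec}
\LL_4 &=& C_{abcd}(\YY)\, \Big[ 2\, (\p_\mu\YY^a\cdot\p_\nu\YY^b)
(\p^\mu\YY^c\cdot\p^\nu\YY^d) \nonumber \\
&& \qquad\qquad\quad
- (\p_\mu\YY^a\cdot\p^\mu\YY^b)(\p_\nu\YY^c\cdot\p^\nu\YY^d)\Big]\, ,
\een
where $a,b,\dots$ label a basis of $V$ and $C$ is totally symmetric.
With $\p^I_a=\p/\p\YY^{aI}$, each term $h(\ell(\varphi))\,
\ell_a\ell_b\ell_c\ell_d$, and hence $C$ itself,
satisfies\footnote{Harmonicity conditions of this type are well known;
see \cite{9808119}, and \cite{1503.02077} for a derivation from
superamplitudes.}
\ben
\p^I_{a'}\, C_{abcd} &=& \p^I_a\, C_{a'bcd}\, , \label{ecurl} \\
\p^I_{a'}\p^I_{b'}\, C_{abcd} &=& 0\, . \label{eharm}
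\een
We shall use $i,j,\dots$ for the Cartan directions. The components of
$C$ with an index along $Y_-$ vanish.

The tensor $C$ is physical. For four scalars with polarizations
$e_1,\dots,e_4\in V\otimes\RRR^8$ and incoming momenta $p_1,\dots,p_4$,
the quartic vertex in \refb{ec} gives the amplitude
\ben \label{eamp}
\MM(e_1,e_2,e_3,e_4) &=& -4\, C_{abcd}(\YY_0)\, \Big[
s_{13}s_{14}\, (e_1^a\cdot e_2^b)(e_3^c\cdot e_4^d) \nonumber \\
&& +\, s_{12}s_{14}\, (e_1^a\cdot e_3^b)(e_2^c\cdot e_4^d)
\nonumber \\
&& +\, s_{12}s_{13}\, (e_1^a\cdot e_4^b)(e_2^c\cdot e_3^d)\Big]\, ,
\een
where $s_{12}=-(p_1+p_2)^2$ and so on. This is the complete amplitude at
order $p^4$, since loops of massless fields begin at order $p^7$. In
particular $C$ is unaffected by field redefinitions and total
derivatives.

We shall also need the behaviour of $C$ at infinity. The rescaling
$X\to gX$, $X_+\to g^{-1}X_+$, $X_-\to g^3X_-$, $B\to g^2B$, together
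with the same rescaling of the superpartners, multiplies the action by
$g^2$\cite{0805.1087}. It therefore multiplies the $L$ loop effective
action by $g^{2-2L}$. On dimensional grounds $C$ has degree $-6$ in the
scalars. Combining the two, the $L$ loop contribution to a component of
$C$ with $N_+$ indices along $Y_+$ has degree $N_+-4-L$ in $Y$. This is
negative, since $N_+\le4$ and $L\ge1$. The instantons are exponentially
small at large $Y_\perp$. Thus every component of $C$ vanishes when
$Y_\perp$ is scaled to infinity inside $\Omega$.

We now turn to the one loop term. Choose the gauge $\sigma=0$, and let
$Y(x)$ and $Y_+(x)$ be arbitrary solutions of the free equations. Each
positive root $\alpha$ is associated with a real two dimensional
subspace of the Lie algebra. A Cartan element $H$ acts on this as
$\alpha(H)\JJ$, where $\JJ$ is the rotation by $\pi/2$. Different roots
do not mix at quadratic order. Let $\xi^I$, $\delta A_\mu$,
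$\delta B_\mu$ be the fluctuations of $X^I$, $A_\mu$, $B_\mu$ in this
subspace, and define
\be \label{edoublet}
y_1=\alpha(Y)\, , \quad y_2=Y_+\, , \qquad
U^1_\mu=\JJ\, \delta A_\mu\, , \quad U^2_\mu=\delta B_\mu\, .
\ee
The fluctuations couple to $a_\mu$ through
$\nabla_\mu=\p_\mu+\alpha(a_\mu)\JJ$, and the $b_\mu$ equation of motion
determines this background:
\be \label{eflux}
\epsilon^{\mu\nu\rho}\, \p_\nu\, \alpha(a_\rho)
= y_1\cdot\p^\mu y_2 - y_2\cdot\p^\mu y_1\, .
\ee
To the order that we need, the component of $D_\mu X$ along the root is
$\nabla_\mu\xi-y_1U^1_\mu-y_2U^2_\mu$, and its Cartan component is
$\p_\mu Y+[\delta A_\mu,\xi]$. We also have
$\la\p^\mu Y,[\delta A_\mu,\xi]\ra=\p^\mu y_1\la U^1_\mu,\xi\ra$.
After an integration by parts in the $BF$ term, the quadratic part of
\refb{elag} becomes
\ben \label{equad}
\LL_\alpha &=& -\frac12\left(\nabla_\mu\xi^I - y_p^I\, U^p_\mu\right)^2
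- \p^\mu y_p^I\, \la U^p_\mu,\xi^I\ra
- \frac12\, \epsilon_{pq}\, \epsilon^{\mu\nu\rho}
\la\JJ U^p_\mu,\nabla_\nu U^q_\rho\ra \nonumber \\
&& - \frac1{12}\left(M^{IJ}\xi^K+M^{JK}\xi^I+M^{KI}\xi^J\right)^2\, ,
\een
where $p,q=1,2$, $\epsilon_{12}=1$ and
$M^{IJ}=y_1^Iy_2^J-y_2^Iy_1^J$. The charged fermions feel the background
through their kinetic term and the Yukawa coupling
$\la\bar\Psi,\Gamma_{IJ}X_+^I[X^J,\Psi]\ra$\cite{0805.1087}, and hence
only through $\nabla_\mu$ and $M^{IJ}$.

Eqs.\refb{eflux}, \refb{equad} and the fermion action are invariant
under an $SL(2,\RRR)$ which acts on $y_p$ as a doublet and on $U^p_\mu$
as the dual doublet. The change of variables on $U^p_\mu$ is constant
and has unit determinant. The gauge freedom
$\delta\xi=y_p\theta^p$, $\delta U^p_\mu=\nabla_\mu\theta^p$ can be fixed
by the invariant conditions $y_p\cdot\xi=0$. Hence the one loop
contribution of each root is an $SL(2,\RRR)$ invariant functional of
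$y_1$ and $y_2$. This is not a symmetry of the full theory, but it lets
us trade a varying Yang-Mills coupling for a varying Higgs field.

To use it, consider the Euclidean background
$y_p=\bar y_p+u_p\, \tau\, \hat e$, where $\hat e$ is a unit vector
orthogonal to the constant vectors $\bar y_1$ and $\bar y_2$. The right
hand side of \refb{eflux} vanishes. The quantities
\be
m_0^2=|\bar y_1|^2|\bar y_2|^2-(\bar y_1\cdot\bar y_2)^2\, , \qquad
w=|u_1\bar y_2-u_2\bar y_1|\, ,
\ee
are $SL(2,\RRR)$ invariant, and we can rotate to a frame in which
$u_2=0$. There the problem is that of two moving D2-branes at constant
coupling\cite{9608024}. After cancelling the Faddeev-Popov ghosts one has
six complex bosons of squared mass $m_0^2+w^2\tau^2$, two more with this
shifted by $\pm2w$, and four complex fermions for each of the shifts
$\pm w$. The Euclidean effective action per unit area is therefore
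\be \label{edet}
-\int_0^\infty\frac{ds}{4\pi s^2}\, e^{-m_0^2s}\,
\frac{6+2\cosh 2ws-8\cosh ws}{2\sinh ws}
= -\frac{w^3}{8\pi m_0^4}+\cdots\, .
\ee
By the symmetry, the left hand side is valid to all orders in both
$u_1$ and $u_2$.

For $u_2=0$ the one loop four derivative Lagrangian must, by $SO(7)$
invariance and the scaling found above, be a constant times
$w^4/(m_0^2+w^2\tau^2)^{5/2}$. The $\tau$ integral of this expression
is $4w^3/3m_0^4$, so \refb{edet} fixes the constant to be $3/32\pi$.
Since $C$ is physical it transforms covariantly under $SL(2,\RRR)$, and
the contribution of the root $\alpha$ for general $u_p$ is
\be \label{equartic}
C^{pqp'q'}u_pu_qu_{p'}u_{q'} = \frac{3}{32\pi}\, \frac{w^4}{m_0^5}
= \frac1{4\pi^2}\int_{-\infty}^\infty dt\,
\frac{(u_1+t\, u_2)^4}{|\bar y_1+t\, \bar y_2|^6}\, .
\ee
To verify the second equality, note that it holds at $u_2=0$ because
$\int dt\, (1+t^2)^{-3}=3\pi/8$, and that an $SL(2,\RRR)$ transformation
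of the integral is undone by a fractional linear change of $t$. A
symmetric tensor is determined by its quartic form. Thus \refb{ec} and
\refb{equartic} give, for an arbitrary background,
\be \label{eloop}
\LL_4^{\rm one\; loop} = \frac1{4\pi^2}\sum_{\alpha>0}
\int_{-\infty}^\infty dt\,
\frac{\KK[\alpha(Y)+t\, Y_+]}{|\alpha(Y)+t\, Y_+|^6}\, .
\ee
Using $\alpha(Y)=2\la\av,Y\ra/\la\av,\av\ra$ and rescaling $t$, we see
that this is \refb{emain} with the sum over $n$ replaced by an integral.

We can check \refb{eloop} on a background which cannot be rotated to one
of constant coupling. Take $y_1^I=\rho_1\delta^{I7}$ and
$y_2^I=\rho_2\delta^{I8}$, with $\rho_p$ linear in time, and let
$\kappa_p=\dot\rho_p/\rho_p$. The contribution of one root to
\refb{eloop} is
\be \label{echeck}
\frac{3\kappa_1^4+2\kappa_1^2\kappa_2^2+3\kappa_2^4}{32\pi\rho_1\rho_2}
= \frac{3\, (\kappa_1+\kappa_2)^4}{32\pi\rho_1\rho_2}
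+ \frac{d}{dx^0}\left[\frac{\kappa_1\kappa_2(\kappa_1+\kappa_2)}
{8\pi\rho_1\rho_2}\right]\, .
\ee
The massive modes of the $SO(4)$ theory have the same quadratic
Lagrangian, and Hirayama and Tomino evaluated their determinant on this
background directly. Their result, eq.(3.16) of \cite{0812.1866}, is the
Yang-Mills coefficient times $(\kappa_1+\kappa_2)^4/\rho_1\rho_2$. It
agrees with \refb{echeck} up to the total derivative.

Next we include the instantons, beginning with $G=SU(2)$. For constant
$Y_+$ the answer is due to Paban, Sethi and Stern\cite{9808119},
following the semiclassical computations of \cite{9704029,9704197}.
Using supersymmetry and the existence of the strong coupling limit, they
showed that the exact four derivative term is the sum of the $SO(8)$ and
scale invariant term over its images under the periodicity of the dual
photon. The poles lie on a fixed locus of the Weyl reflection, the one
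which in the $U(2)$ theory describes coincident branes\cite{9705117}. In
our variables the sum is
$\sum_n\KK[\la\av,Y\ra]/|\la\av,Y\ra+nY_+|^6$, and its normalization is
fixed by comparing its average over the dual photon with \refb{eloop}.
Thus if $\widehat C$ is the tensor read off from \refb{emain}, we have
\be \label{ecartan}
C_{ijkl}=\widehat C_{ijkl}\, .
\ee

We now show that \refb{ecartan} determines all the other components.
Away from $Y_+=0$ and the poles, the summand in $\widehat C$ and each of
its derivatives is $O(n^{-2})$, locally uniformly. We can therefore
differentiate term by term, and $\widehat C$ satisfies \refb{ecurl} and
\refb{eharm}. Comparing the sum with an integral shows that a component
with $N_+$ indices along $Y_+$ is $O(|Y_\perp|^{N_+-5})$ when $Y_\perp$
is scaled to infinity. The difference $\Delta=C-\widehat C$ hence
satisfies \refb{ecurl} and vanishes at infinity. Now \refb{ecurl} and
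\refb{ecartan} give
\be \label{einduct}
\p_i^I\, \Delta_{+jkl}=\p_+^I\, \Delta_{ijkl}=0\, .
\ee
So $\Delta_{+jkl}$ is independent of $Y$ in $\Omega$, and must be zero.
Then $\p_i^I\Delta_{++kl}=\p_+^I\Delta_{i+kl}=0$ gives
$\Delta_{++kl}=0$, and two more steps give
$\Delta_{+++l}=\Delta_{++++}=0$. This proves \refb{emain} in $\Omega$.
By \refb{eharm} $C$ is harmonic and hence real analytic, so the result
extends to all non-singular vacua connected to $\Omega$.

The argument just given holds for any $G$, so to complete the derivation
we need only establish \refb{ecartan} at higher rank. Set
$Y_+^I=v\, \delta^{I8}$. The identification \refb{eident} shifts a Cartan
direction of $V$ only by a multiple of the $Y_-$ direction, on which $C$
vanishes. Hence $C_{ijkl}$ is periodic in $Y^8$:
\be \label{efourier}
C_{ijkl}=\sum_{m\in\Lambda}C^{(m)}_{ijkl}(Y_\perp)\,
e^{2\pi i\la m,Y^8\ra/v}\, .
\ee
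Each coefficient is smooth in $\Omega$, is $SO(7)$ invariant and vanishes
at infinity. Each term separately satisfies the Cartan components of
\refb{ecurl} and \refb{eharm}.

Consider first $m=0$. With $I,J\le7$, let $E=Y^{iI}\p_i^I$, and let
$L^{IJ}=Y^{iI}\p_i^J-Y^{iJ}\p_i^I$ be the generators of $SO(7)$. Then
\be \label{ecasimir}
\sum_{I<J}(L^{IJ})^2 = Y^{iI}Y^{jI}\, \p_i^J\p_j^J - 6E
- Y^{iI}Y^{jJ}\, \p_i^J\p_j^I\, .
\ee
Acting on $C^{(0)}$, the left hand side vanishes, and so does the first
term on the right by \refb{eharm}. Eq.\refb{ecurl} implies that
$\p_i^J\p_j^IC^{(0)}$ is symmetric in $i$ and $j$, so the last term is
$-E(E-1)$. We get $E(E+5)\, C^{(0)}=0$. Since $C^{(0)}$ vanishes at
infinity it is homogeneous of degree $-5$, and therefore equals its one
loop value. By \refb{eloop} this is the zero mode of
$\widehat C_{ijkl}$.\footnote{Compare \cite{9903049}, where
supersymmetry is used to establish one loop exactness in $SU(N)$ matrix
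quantum mechanics.}

For $m\ne0$, eq.\refb{ecurl} with $I=8$ reads
$m_{i'}C^{(m)}_{ijkl}=m_iC^{(m)}_{i'jkl}$, which forces
$C^{(m)}_{ijkl}=m_im_jm_km_l\, f_m$. For $I\le7$ it then says that the
gradient $\p_i^If_m$ is proportional to $m_i$, so that locally $f_m$
depends only on $\zeta=\la m,Y_\perp\ra\in\RRR^7$. Eq.\refb{eharm} becomes
$(\nabla_\zeta^2-4\pi^2/v^2)f_m=0$. This has two $SO(7)$ invariant
solutions. Their coefficients in $f_m$ are constant, since $\Omega$
remains connected when the locus $\zeta=0$ is removed. One solution
grows at infinity, and we are left with
\be \label{ebessel}
f_m=c_m\, |\zeta|^{-5/2}\, K_{5/2}(2\pi|\zeta|/v)\, ,
\ee
which is singular at $\zeta=0$. If $m$ is not proportional to a coroot,
the locus $\zeta=0$ meets $\Omega$: we can take $Y_\perp$ along a large
generic Cartan element orthogonal to $m$. Since $C$ is smooth there,
$c_m=0$.

The remaining $m$ are integer multiples of a coroot $\av$, because
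coroots are primitive in $\Lambda$. We may evaluate the constant $c_m$ in
the limit in which $\alpha(Y_\perp)$ is fixed and the multiplets of all
other positive roots become infinitely heavy. These multiplets decouple,
leaving Yang-Mills theory with gauge group $SU(2)\times U(1)^{r-1}$ or
$U(2)\times U(1)^{r-2}$. So $c_m$ takes its $SU(2)$ value, up to a shift
in the origin of the dual photon. This gives \refb{ecartan}, except that
$n$ might be replaced by $n+\theta_\alpha$ for some constants
$\theta_\alpha$. We choose the origin of $\sigma$ so that
$\theta_\alpha=0$ for the $r$ simple roots. Each simple reflection fixes
the locus of its own poles, and so fixes $\sigma=0$. The Weyl group then
acts linearly on $\sigma$. Since every root is a Weyl image of a simple
root, all the $\theta_\alpha$ vanish modulo integers. This completes the
derivation of \refb{emain}.

We are now ready to examine the decoupling of the ghosts. Fix any vacuum
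with $Y_+\ne0$ and all $y_{\alpha,n}\ne0$. For a polarization
$e\in V\otimes\RRR^8$ write $e_\pm$ for its components along $Y_\pm$,
and $y_{\alpha,n}(e)$ for the value of the linear function
$y_{\alpha,n}$ on $e$. Eqs.\refb{emain} and \refb{eamp} give
\be \label{epos}
\MM(e,e,e,e)=\frac{s_{12}^2+s_{13}^2+s_{14}^2}{4\pi^2}\,
\sum_{\alpha>0}\sum_{n\in\ZZZ}\la\av,\av\ra\,
\frac{|y_{\alpha,n}(e)|^4}{|y_{\alpha,n}|^6}\, .
\ee
This is strictly positive unless $e$ points along $Y_-$. On the other
hand $\MM$ vanishes if any one of its arguments points along $Y_-$.

By a truncation of the theory we shall mean a choice of subspace
$\PP\subset V\otimes\RRR^8$ of allowed polarizations, subject to two
conditions. The first is the absence of ghosts: $(e,e)\ge0$ on $\PP$. We
allow null states, which are to be divided out as in Gupta-Bleuler
quantization. The second is that allowed states scatter only into
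allowed states. This requires
\be \label{eclosed}
\MM(e_1,e_2,e_3,\gamma)=0 \qquad \hbox{for all}\quad
e_1,e_2,e_3\in\PP\, , \quad \gamma\in\PP^\perp\, .
\ee
We do not require $\PP$ to respect $SO(8)$ or supersymmetry, and it may
vary from one vacuum to another. In particular it may be the tangent
space to any curved slice of the moduli space. We shall show that these
two conditions imply
\be \label{efrozen}
e_+=0 \qquad \hbox{for all}\quad e\in\PP\, .
\ee

First let $e\in\PP$ be null. By the Schwarz inequality $e\in\PP^\perp$,
so \refb{eclosed} and \refb{epos} give $e_+=0$. Now suppose that some
$e\in\PP$ has $e_+\ne0$, and let $\omega$ be the null vector along $Y_-$
with $\omega_-=e_+$. The linear function $(\omega,e')=-e_+\cdot e'_+$
vanishes on the null vectors of $\PP$, but not on all of $\PP$. On $\PP$
it is therefore equal to $(\chi,e')$ for some $\chi\in\PP$ with
$(\chi,\chi)>0$. Since $(\omega,\chi)=(\chi,\chi)$, we have
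$\chi_+\ne0$. The vector $\gamma=\omega-\chi$ lies in $\PP^\perp$ and has
negative norm $-(\chi,\chi)$. As $\omega$ drops out of the amplitude,
\be \label{eghost}
\MM(\chi,\chi,\chi,\gamma)=-\MM(\chi,\chi,\chi,\chi)\ne0\, .
\ee
Two allowed quanta thus scatter into an allowed quantum and a ghost.
This contradicts \refb{eclosed}, and proves \refb{efrozen}.

Conversely, the subspace $e_+=0$ satisfies both conditions, since its
orthogonal complement consists of the $Y_-$ directions. It is therefore
the unique maximal truncation. After dividing out the null states it
contains $8r$ scalars, those of Yang-Mills theory, which is the outcome
of the gauging in \cite{0806.0054,0806.0738}. For $SU(N)$ this is
$8(N-1)$ scalars, whereas $N$ M2-branes need $8N$. In particular the
slice \refb{eslice} is not a consistent truncation for any $a_0$.

One might instead ignore the production of ghosts, and simply restrict
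$\LL_2+\LL_4$ to the slice \refb{eslice}. The kinetic term is then
positive. However the center of mass of M2-branes in flat space is a
free multiplet, while by \refb{epos} every scalar on the slice
interacts. Moreover, the forward amplitude for two polarizations $e$ and
$e'$ is
\be \label{eforward}
\MM(e,e',e,e')\big|_{s_{13}=0}=\frac{s_{12}^2}{2\pi^2}
\sum_{\alpha>0}\sum_{n\in\ZZZ}\la\av,\av\ra\,
\frac{|y_{\alpha,n}(e)|^2\, |y_{\alpha,n}(e')|^2}{|y_{\alpha,n}|^6}\, .
\ee
If $e_+\ne0$, then $y_{\alpha,n}(e)$ vanishes for at most one $n$ at
given $\alpha$. So \refb{eforward} is positive for every non-zero $e'$
along the Cartan directions. However we choose the center of mass
direction, it scatters off each of the relative coordinates. Being
statements about amplitudes, these results cannot be changed by a change
of coordinates. The failure can also be seen directly in \refb{emain},
which has poles at $\la\av,Y\ra=-nY_+$, where the branes would be
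separated by a multiple of their center of mass position.\footnote{At
higher rank the slice also has unwanted identifications at the classical
level, on subspaces of codimension eight. For $SU(3)$ take
$\lambda={\rm diag}(2,-1,-1)/3$ and $Y={\rm diag}(Y_1,Y_2,Y_3)$. When
$Y_+=-3Y_1$, eq.\refb{eident} preserves the slice and maps $Y$ to
$-{\rm diag}(Y_1,Y_3,Y_2)$, which is generically not a permutation of
$Y$.}

The failure of the test does not depend on the instanton sum. The
positivity of \refb{epos} and \refb{eforward} holds equally when the sum
over $n$ is replaced by an integral. When $Y_\perp$ is scaled to
infinity, all other contributions to each component of $C$ fall off
faster than the one loop power $|Y_\perp|^{N_+-5}$. So \refb{eloop}
already gives the same conclusions at weak coupling. The exact formula
shows that they persist at strong coupling.

It also shows in what sense the theory does contain M2-branes. Take
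$G=SU(N)$, and let $|Y_+|\to\infty$ at fixed
$Y={\rm diag}(Y_1,\dots,Y_N)$. Using $\sum_{n\ne0}n^{-2}=\pi^2/3$ we get
\be \label{elimit}
\LL_4=\frac1{4\pi^2}\sum_{i<j}\frac{\KK[Y_i-Y_j]}{|Y_i-Y_j|^6}
+\frac{N(N-1)}{24}\, \frac{\KK[Y_+]}{|Y_+|^6}+\cdots\, ,
\ee
where the dots stand for terms of order $|Y_+|^{-6}$ containing $\p Y$,
and for terms of higher order in $1/|Y_+|$. An M2-brane has tension
$T=1/(4\pi^2l_p^3)$ and sources $h=32\pi^2l_p^6/|x|^6$. Restoring $T$ in
\refb{eprobe} and setting $y=\sqrt T\, x$ gives the interaction
$\KK[y]/(4\pi^2|y|^6)$. So the first term of \refb{elimit} agrees with
eleven dimensional supergravity, including its coefficient, as expected
from the Yang-Mills results\cite{9704029,9808119,0807.2121}. The second
term is a self-interaction of $Y_+$, which vanishes only at
$|Y_+|=\infty$. The relative motion of the M2-branes is recovered in
that limit, but $Y_+$ is not their center of mass.

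Our analysis concerns the theory \refb{elag} expanded around vacua with
$Y_+\ne0$. It does not cover the branch $Y_+=0$, or proposals which
change the theory before it is quantized, such as the extended ghost
sector of \cite{0807.2121}. The method may however be useful elsewhere.
The constraints \refb{ecurl} and \refb{eharm} hold on the moduli space
of any $\NN=8$ theory. In the $SO(4)$ theory, whose moduli space is a
quotient by a dihedral group\cite{0804.1114,0804.1256}, they suggest an
exact answer of the form \refb{emain} with a finite sum over the
reflections. It would be interesting to derive this, and to see whether
the six derivative terms can be organized in the same way.

\end{document}
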